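\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\as}[1]{\left[\!\left[#1\right]\!\right]}

\title{Explicit hyperbolic monopoles of every charge and their $L^2$ metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The JNR ansatz produces all $SU(2)$ hyperbolic monopoles of mass $\frac12$ only when the charge is at most 3. We give the general solution for every charge, in closed form and in terms of free parameters. The new parameters are phases, one attached to each monopole. We then compute the $L^2$ metric of Franchetti and Harland for every charge, and determine its asymptotic form when the monopole breaks into clusters that approach distinct boundary points. The real metric on inversion symmetric monopoles, which is Riemannian for charge 2, turns out to be indefinite for every charge $n\geq6$.
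\end{abstract}

\tableofcontents

\section{Introduction}

Atiyah \cite{At} showed that an $SU(2)$ monopole on hyperbolic space with half-integer mass $p$ is a circle-invariant instanton. Monopoles of charge $n$ form a manifold of dimension $4n-1$, and can be encoded in rational maps, spectral curves or solutions of a discrete Nahm equation \cite{At,BA,MuSi}. These descriptions do not by themselves give explicit solutions. A rational map is free data, but the fields cannot be read off from it. Discrete Nahm data give the fields, but are subject to nonlinear constraints.

The most tractable mass is $p=\frac12$. There the JNR ansatz yields a family of explicit monopoles \cite{MaSu,BCS,MN}, of dimension $3n+2$ for $n\geq3$. This is the whole moduli space only when $n\leq3$. The known solutions outside this family were found by imposing symmetry \cite{MaSu,Co,Su1}. A recent example is a family of charge 4 with square symmetry \cite{Su2}.

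The geometry of the moduli space is understood in fewer cases still. Using a gauge fixing condition that comes from supersymmetry \cite{FG}, Franchetti and Harland \cite{FH1} defined a finite, complex-valued $L^2$ metric. In \cite{FH2} they evaluated it for $n=2$ and $p=\frac12$, starting from the JNR ansatz. They found that it is Riemannian on inversion symmetric monopoles, and that asymptotically it is a Kaluza--Klein metric with a complex gauge field. They proposed charge 3 as the next case, and asked for a description of the asymptotic metric like the one Gibbons and Manton \cite{GM} gave in Euclidean space.

In this article we construct all monopoles of mass $\frac12$ and compute their $L^2$ metric, for every charge. Choose $n$ points $(z_i,\lambda_i)$ of the upper half-space, with $x_i=\operatorname{Re}z_i$ distinct, and $n$ angles $\chi_i$. Put
\begin{equation}\label{solution}
v_i=\lambda_ie^{i\chi_i/2},\qquad \beta_{ii}=z_i,\qquad
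\beta_{ij}=i\,\lambda_i\lambda_j\,\frac{\sin\frac12(\chi_i-\chi_j)}{x_i-x_j}\quad(i\neq j).
\end{equation}
Our main result, Theorem \ref{thm1}, is that \eqref{solution} is always the ADHM data of a smooth monopole, and that every monopole of mass $\frac12$ has this form after a rotation. Its Higgs field satisfies
\begin{equation}\label{higgs}
|\Phi|^2=\tfrac14\Big(1-\nabla^2_{H^3}\log\det\big((\beta-z)(\beta-z)^\dagger+vv^\dagger+\rho^2\big)\Big),
\end{equation}
where $(z,\rho)$ are half-space coordinates.

The proof is short. At this mass the ADHM constraint is a single commutator equation for two Hermitian matrices, and it becomes linear once one of them is diagonalised. This is the device that produces the Lax matrices of the Calogero--Moser system \cite{KKS} and of its spin version \cite{GH}. For general instantons the off-diagonal ADHM entries can be found as a series at large separation \cite{CWS}. As far as we know, it has not been noticed before that for these monopoles they can be written down exactly.

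The next step is to solve the gauge fixing condition. We do this directly in terms of the ADHM data. A special case of Osborn's identity \cite{Os,DHKM} then turns the $L^2$ integral into the integral of a rational function over the boundary plane (Theorem \ref{thm2}).

This formula shows that the positivity found in charge 2 does not persist. At the axially symmetric monopole the integrals we need are elementary. For every $n\geq3$ there are real tangent vectors of negative squared length, so the metric is not allowable in the sense of Kontsevich and Segal \cite{KS}. For every $n\geq6$ the real metric on inversion symmetric monopoles is indefinite (Theorem \ref{thm3}).

Finally, the coordinates \eqref{solution} are well suited to asymptotics. When clusters of arbitrary charges approach distinct points at infinity, a natural lift of the metric tends to the sum of the corresponding metrics of the clusters (Theorem \ref{thm4}). For $n$ separated monopoles this gives the leading term of a hyperbolic Gibbons--Manton metric. Earlier work treated the case $n=2$ \cite{FH2,FR} and point particle models with all but one monopole fixed \cite{GW}.

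All our results are for mass $\frac12$. We do not decide whether the complex metric is nondegenerate everywhere.

Section \ref{setup} fixes notation and states the results that we quote. Section \ref{explicit} gives the general solution, Section \ref{metric} computes the metric and Section \ref{asymptotics} treats its asymptotics. Section \ref{conclusions} lists open questions. The longer calculations are in three appendices.

\section{Setting up the problem}\label{setup}

\subsection{Monopoles and instantons}

The metric on $H^3$ is $(|\dd z|^2+\dd\rho^2)/\rho^2$, with $z\in\C$ and $\rho>0$. Setting $w=\rho e^{i\theta}$, the product metric on $H^3\times S^1$ is $\rho^{-2}$ times the flat metric $|\dd z|^2+|\dd w|^2$ on $\C^2$. A monopole $(A,\Phi)$ of charge $n$ and mass $\frac12$ corresponds to a circle-invariant anti-self-dual connection $B=A-\Phi\,\dd\theta$ on $S^4$, with instanton number $n$. We write $M_n$ for the unframed moduli space, and $|\Phi|^2=-\frac12\tr\Phi^2$.

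The inversion $\mathcal I(z,\rho)=(-z,\rho)/(|z|^2+\rho^2)$ acts on $M_n$ by $(A,\Phi)\mapsto(\mathcal I^*A,-\mathcal I^*\Phi)$. Its fixed set $M_n^I$ is the space of inversion symmetric monopoles.

\subsection{Definition of the $L^2$ metric}

Write a variation of the monopole as $b=\delta A-\delta\Phi\,\dd\theta$. The gauge fixing condition of \cite{FH1} is $*\dd^A{*}\delta A+[\Phi,\delta\Phi]=2i\,\delta\Phi$. In terms of the covariant divergence on $H^3\times S^1$ it reads
\begin{equation}\label{gauge}
\operatorname{div}_B b=-2i\,b(\partial_\theta).
\end{equation}
The opposite sign, which is used in \cite{FH2}, gives the complex conjugate metric.

Let $\mathcal S$ be the space of complex, circle-invariant solutions of the linearised anti-self-duality equation that are smooth on $S^4$ and satisfy \eqref{gauge}. We use the following results of \cite{FH1}. The space $\mathcal S$ is the complexified tangent space of the framed moduli space. In particular the map $\mathcal S\to T^\C M_n$ is onto, and its kernel is spanned by $Y_0=\dd^A\Phi$. The bilinear form
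\begin{equation}\label{L2}
\langle b,b'\rangle=-\frac12\int_{H^3}\tr\big(\delta A\wedge*\delta A'+\delta\Phi*\delta\Phi'\big)
\end{equation}
is finite on $\mathcal S$, and $\langle Y_0,Y_0\rangle=\pi n$.

The framing direction therefore splits off. What remains is the restriction of \eqref{L2} to the orthogonal complement of $Y_0$. This is a complex bilinear form $g$ on $TM_n$, which we call the $L^2$ metric. Its restriction to $M_n^I$ is real \cite{FH1}.

\subsection{The Braam--Austin equation}

Let $\beta$ be a complex $n\times n$ matrix, $I$ a column vector and $J$ a row vector, satisfying
\begin{equation}\label{BA}
[\beta,\beta^\dagger]+II^\dagger-J^\dagger J=0 .
\end{equation}
Put $a=\beta-z$ and
\begin{equation}
Q(z)=aa^\dagger+II^\dagger=a^\dagger a+J^\dagger J,\qquad f=(Q+\rho^2)^{-1}.
\end{equation}
We call the solution \emph{nonsingular} if $Q(z)$ is invertible for all $z$. The two expressions for $Q$ show that, for a vector $x$,
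\begin{equation}\label{sing}
Q(z)x=0\iff \beta^\dagger x=\bar zx,\ I^\dagger x=0\iff \beta x=zx,\ Jx=0 .
\end{equation}
So for a nonsingular solution the rows $I^\dagger\beta^{\dagger k}$ span $(\C^n)^*$ and the columns $\beta^{\dagger k}J^\dagger$ span $\C^n$. We refer to this as \emph{cyclicity}.

The associated ADHM matrix \cite{ADHM} and projector are
\begin{equation}\label{Delta}
\Delta=\begin{pmatrix}a&-\bar w\\ w&a^\dagger\\ 0&I^\dagger\\ J&0\end{pmatrix},\qquad P=1-\Delta f\Delta^\dagger ,
\end{equation}
where $f$ acts on both blocks of $\C^n\oplus\C^n$. The instanton is the connection $P\circ\dd$ on the rank 2 bundle $\operatorname{im}P$.

The theorem of Braam and Austin \cite{BA}, for $p=\frac12$, says that every monopole arises in this way from a nonsingular solution of \eqref{BA}. The solution is unique up to unitary changes of basis and $I\mapsto e^{it}I$.\footnote{They choose a basis in which $\beta=\beta^T$ and $J=I^T$; see also \cite[\S3]{BCS}. The unitary form follows directly from the complex ADHM data $(B_1,B_2,I,J)$ of \cite{Do}. The circle acts on $\C^n$, with $B_1$ preserving weights and $B_2$ raising them by one. For $p=\frac12$, stability makes all weights $\geq0$ and costability makes them all $\leq0$. Hence $B_2=0$, and $I,J$ each have one nonzero component.} We write $\M_n$ for the space of nonsingular solutions modulo $U(n)$. It is a circle bundle over $M_n$, and has dimension $4n$.

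\section{Explicit monopoles of every charge}\label{explicit}

\subsection{Solving the Braam--Austin equation}

Write $\beta=X+iY$ with $X$ and $Y$ Hermitian. Then \eqref{BA} becomes
\begin{equation}\label{comm}
2i[X,Y]=II^\dagger-J^\dagger J .
\end{equation}
Let $\mathcal U\subset\M_n$ be the open set on which $X$ has distinct eigenvalues. Rotation of $H^3$ about the $\rho$-axis acts by $\beta\mapsto e^{i\varphi}\beta$.

\begin{theorem}\label{thm1}
Let $z_i=x_i+iy_i$ with $x_1<\dots<x_n$, let $\lambda_i>0$ and let $\chi_i\in\R/2\pi\mathbb Z$. Define $\beta$ and $v$ by \eqref{solution}, and put $I=v$, $J=v^T$.
\begin{enumerate}
\item This is a nonsingular solution of \eqref{BA}. The parameters $(z_i,\lambda_i,\chi_i)$ are global real-analytic coordinates on $\mathcal U$.
\item Every point of $\M_n$ is moved into $\mathcal U$ by all but at most $n(n-1)$ of the rotations with angle in $[0,\pi)$.
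\end{enumerate}
In particular $\mathcal U$ is dense, and every hyperbolic monopole of mass $\frac12$ is a rotation of one given by \eqref{solution}.
\end{theorem}

\begin{proof}
(1) In a basis where $X=\operatorname{diag}(x_i)$, equation \eqref{comm} reads
\[
2i(x_i-x_j)Y_{ij}=I_i\bar I_j-\bar J_iJ_j .
\]
The diagonal entries say that $|I_i|=|J_i|$. Changing the phases of the basis vectors, we can arrange that $I_i=J_i=v_i$. This determines each $v_i$ up to sign. The other entries then give
\[
Y_{ij}=\frac{\operatorname{Im}(v_i\bar v_j)}{x_i-x_j},
\]
and $y_i=Y_{ii}$ is free. This is \eqref{solution}, except that we have not yet excluded $v_i=0$.

If $v_i=0$, the $i$-th basis vector is an eigenvector of $\beta$ killed by $J$, so the solution is singular. Conversely, a nonzero vector satisfying \eqref{sing} is an eigenvector of both $\beta$ and $\beta^\dagger$, hence of $X$. It is therefore a multiple of a basis vector, and $Jx=0$ forces some $v_i$ to vanish. So the solution is nonsingular exactly when all $\lambda_i>0$.

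The parameters are recovered from the eigenvalues $x_i$ and unit eigenvectors $\mathsf e_i$ of $X$ by
\begin{equation}\label{inverse}
y_i=\mathsf e_i^\dagger Y\mathsf e_i,\qquad \lambda_i^2e^{i\chi_i}=(J\mathsf e_i)(\mathsf e_i^\dagger I).
\end{equation}
These are analytic functions on $\mathcal U$.

(2) Take any nonsingular solution. Let $V$ be an eigenspace of $X$ with eigenvalue $\mu$, and let $\Pi$ be the orthogonal projection onto $V$. Pairing \eqref{comm} with $x\in V$ on both sides gives $|I^\dagger x|=|Jx|$.

Suppose that $\Pi Y|_V$ has a repeated eigenvalue $\mu'$. Its eigenspace contains some $x\neq0$ with $I^\dagger x=0$, and then $Jx=0$ as well. Applying \eqref{comm} to $x$ gives $(X-\mu)Yx=0$. So $Yx\in V$, and hence $Yx=\mu'x$. But then $\beta x=(\mu+i\mu')x$ and $Jx=0$, contradicting nonsingularity.

Thus $\Pi Y|_V$ has distinct eigenvalues for every $V$. By first order perturbation theory, $X+tY$ has distinct eigenvalues for small $t\neq0$. The discriminant of $X\cos\varphi-Y\sin\varphi$ is therefore a nonzero homogeneous polynomial of degree $n(n-1)$ in $(\cos\varphi,\sin\varphi)$. It has at most $n(n-1)$ zeros in $[0,\pi)$.
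\end{proof}

When all the $\chi_i$ are equal, $\beta$ is diagonal and we recover the 't Hooft ansatz, with $3n$ parameters. The $n-1$ relative phases bring this up to $\dim M_n=4n-1$. The overall phase is the fibre coordinate of $\M_n\to M_n$.

\subsection{The fields and the spectral curve}

Put $\Lambda=\frac12\operatorname{diag}(1,-1,-1,1)$, in the block form of \eqref{Delta}. The circle acts on the projector by
\[
P(z,e^{i\theta}w)=e^{-i\theta\Lambda}P(z,w)e^{i\theta\Lambda}.
\]
The monopole is therefore the bundle $\operatorname{im}P$ over the half-space $w=\rho$, with connection $P\circ\dd$ and Higgs field $\Phi=iP\Lambda P$. The projector is a rational function of the real and imaginary parts of $z$, $z_i$, $v_i$, and of $\rho$. Formula \eqref{higgs} is derived in Appendix \ref{traces}.

Let $\tau=\det Q$, regarded as a polynomial in $z$ and $\bar z$. By \cite{MuSi} (see \cite[eq.~(3.7)]{BCS}), the spectral curve is obtained from $\tau=0$ by replacing $\bar z$ with $-1/\eta$. So Theorem \ref{thm1} also gives every spectral curve of mass $\frac12$, up to rotation, as
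\[
\det\big((\beta-z)(\eta\beta^\dagger+1)+\eta\,vv^\dagger\big)=0 .
\]
The rational map is $v^T(z-\beta)^{-1}v$ \cite{BA}.

\section{Computing the $L^2$ metric}\label{metric}

\subsection{A basis for the tangent space}

A complex tangent vector to $\M_n$ is a solution $(\delta\beta,\delta I,\delta J;\,\delta\beta^\dagger,\delta I^\dagger,\delta J^\dagger)$ of the linearisation of \eqref{BA}, with the six entries independent. It is taken modulo the variations
\begin{equation}\label{trivial}
\big([\zeta,\beta],\ \zeta I,\ -J\zeta;\ [\zeta,\beta^\dagger],\ -I^\dagger\zeta,\ \zeta J^\dagger\big),\qquad \zeta\in\mathfrak{gl}(n,\C).
\end{equation}

Let $E$ be the space of triples $e=(u,\dot I,\dot J)$ such that
\begin{equation}\label{E}
u\beta^\dagger+\dot II^\dagger=\beta^\dagger u+J^\dagger\dot J .
\end{equation}
We call this common value $h$, and put $q=h-\bar zu$. The $n^2$ equations \eqref{E} are independent. Indeed, a linear relation among them is a matrix $\zeta$ with $[\zeta,\beta^\dagger]=0$ and $I^\dagger\zeta=0$, and this vanishes by cyclicity. So $\dim E=2n$. Again by cyclicity, a basis is
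\begin{equation}\label{basis}
(\beta^{\dagger k},0,0),\qquad
\Big(\sum_{i+j=k-1}\beta^{\dagger i}J^\dagger I^\dagger\beta^{\dagger j},\ \beta^{\dagger k}J^\dagger,\ I^\dagger\beta^{\dagger k}\Big),\qquad 0\leq k<n .
\end{equation}

To each $e\in E$ we attach two tangent vectors,
\begin{equation}\label{T}
T_0e=(u,\dot I,\dot J;\,0,0,0),\qquad
T_1e=(\beta u,\ \beta\dot I,\ \dot J\beta+Ju;\ -J^\dagger\dot J,\ I^\dagger u,\ 0).
\end{equation}
The first solves the linearised equation by \eqref{E}. For the second, the left side of \eqref{BA} varies by
\[
\beta(h-J^\dagger\dot J)+(II^\dagger-\beta^\dagger\beta-J^\dagger J)u=\beta\beta^\dagger u-\beta\beta^\dagger u=0 .
\]

We claim that $T^\C\M_n=T_0E\oplus T_1E$. Suppose that $T_0e'+T_1e$ has the form \eqref{trivial}. Then
\[
[\zeta,\beta^\dagger]=-J^\dagger\dot J,\qquad I^\dagger u=-I^\dagger\zeta,\qquad \zeta J^\dagger=0 .
\]
Tracing the first equation against $\beta^{\dagger k}$ and using cyclicity gives $\dot J=0$. Then $\zeta$ commutes with $\beta^\dagger$ and kills $J^\dagger$, so $\zeta=0$. Now \eqref{E} reads $[u,\beta^\dagger]=-\dot II^\dagger$, with $I^\dagger u=0$. The same two steps give $\dot I=0$ and $u=0$. Hence $e=e'=0$, and the claim follows by counting dimensions.

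The triples $e_T=(1,0,0)$ and $e_S=(\beta,I,J)$ always lie in $E$. The generator of $I\mapsto e^{it}I$ is
\begin{equation}\label{Theta}
\Theta=i(T_0e_S-T_1e_T).
\end{equation}

\subsection{Solving the gauge fixing condition}

Let $\iota_k$ and $\pi_k$, $k=1,\dots,4$, be the inclusions and projections of the four summands of $\C^n\oplus\C^n\oplus\C\oplus\C$. For $e\in E$ put
\[
R=\iota_1u+\iota_4\dot J,\qquad \tilde R=u\pi_2+\dot I\pi_3 .
\]
By \eqref{E},
\begin{equation}\label{DR}
\Delta^\dagger R=\begin{pmatrix}q\\-wu\end{pmatrix},\qquad \tilde R\Delta=(wu,\ q).
\end{equation}
For $(\psi_1,\psi_2)$ equal to $(1,0)$ or $(z,\bar w)$, consider the complex variation
\begin{equation}\label{var}
\delta\Delta=(\psi_1R,\ \psi_2R),\qquad
\delta\Delta^\dagger=\begin{pmatrix}-\psi_2\tilde R\\ \psi_1\tilde R\end{pmatrix}.
\end{equation}
By \eqref{DR}, $\Delta^\dagger\Delta$ varies by $\psi_1q-\psi_2wu$ on both diagonal blocks and by zero off the diagonal. So the ADHM constraint is preserved.

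The matrix $\Delta$ is affine in the quaternion $\mathbf x=\left(\begin{smallmatrix}z&\bar w\\-w&\bar z\end{smallmatrix}\right)$. The row $(\psi_1,\psi_2)$ is the first row of $1$ or of $\mathbf x$, and the column $(-\psi_2,\psi_1)^T$ is the second column of $1$ or of $\mathbf x^\dagger$. Hence \eqref{var} is a variation of the coefficients of $\Delta$ and $\Delta^\dagger$. It therefore gives a solution of the linearised anti-self-duality equation that is smooth on $S^4$. This solution is circle-invariant, because $\delta\Delta$ and $\delta\Delta^\dagger$ transform under the circle as $\Delta$ and $\Delta^\dagger$ do.

In a local unitary frame $U$ for $\operatorname{im}P$, the variation of the connection $U^\dagger\dd U$ is
\[
U^\dagger(\delta\Delta\,f\,\dd\Delta^\dagger-\dd\Delta\,f\,\delta\Delta^\dagger)U .
\]
For \eqref{var} this equals
\begin{equation}\label{b}
b=\psi_1(\nu_1\,\dd\bar z+\nu_2\,\dd\bar w)+\psi_2(\nu_1\,\dd w-\nu_2\,\dd z),
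\end{equation}
where
\[
\nu_1=U^\dagger(\iota_2f\tilde R-Rf\pi_1)U,\qquad
\nu_2=U^\dagger(\iota_1f\tilde R+Rf\pi_2)U .
\]
These matrices are traceless (Appendix \ref{traces}). We write $b_0(e)$ and $b_1(e)$ for the two solutions. They make explicit the decomposition of the tangent space into eigenspinors and Killing spinors found in \cite{FH1}.

The solution $b_0(e)$ clearly represents $T_0e$. For $b_1(e)$, put $\Gamma=\iota_4\dot J\pi_1-\iota_2\tilde R$. Multiplying out with \eqref{E} shows that
\[
\delta\Delta+\Gamma\Delta+\Delta(u\oplus u)\qquad\text{and}\qquad\delta\Delta^\dagger-\Delta^\dagger\Gamma
\]
are the variations of $\Delta$ and $\Delta^\dagger$ under $T_1e$. The term $\Delta(u\oplus u)$ does not change $P$. The constant matrix $\Gamma$ commutes with $\Lambda$, and acts as a circle-invariant gauge transformation. So $b_1(e)$ represents $T_1e$.

It remains to check \eqref{gauge}. The linearised anti-self-duality equation for $b_0(e)$ says that
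\[
D_{\bar z}\nu_2=D_{\bar w}\nu_1,\qquad D_z\nu_1+D_w\nu_2=0 .
\]
It follows that the flat divergence of $b_0$ is $0$ and that of $b_1$ is $4\nu_1$. In both cases $\rho^2$ times the flat divergence equals $4wb_w$. The divergence on $H^3\times S^1$ is therefore
\[
4wb_w-2b(\rho\partial_\rho)=2(wb_w-\bar wb_{\bar w})=-2i\,b(\partial_\theta).
\]
So $b_0(e)$ and $b_1(e)$ lie in $\mathcal S$.

\subsection{The $L^2$ metric}

Let $G$ be the bilinear form on $T^\C\M_n$ obtained by representing $T_ke$ by $b_k(e)$ in \eqref{L2}.

\begin{theorem}\label{thm2}
For $e,e'\in E$ define
\begin{equation}\label{omega}
\omega(e,e')=\int_\C\tr\big(uQ^{-1}h'Q^{-1}-u'Q^{-1}hQ^{-1}\big)\,\dd^2z .
\end{equation}
Then
\[
G(T_0e,T_0e')=G(T_1e,T_1e')=0,\qquad G(T_1e,T_0e')=\tfrac12\omega(e,e').
\]
The pullback to $\M_n$ of the $L^2$ metric is
\begin{equation}\label{gG}
g=G-\frac{1}{\pi n}\,G(\Theta,\cdot)^2 .
\end{equation}
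\end{theorem}

\begin{proof}
By \eqref{b}, the trace of the scalar product of $b$ and $b'$ on $H^3\times S^1$ is
\[
2\rho^2(\psi_2\psi_1'-\psi_1\psi_2')\tr(\nu_1\nu_2'-\nu_2\nu_1').
\]
This vanishes for two solutions of the same type. Put $s=\rho^2$ and $W=\tr(ufh'f-u'fhf)$. Appendix \ref{traces} proves the identity
\begin{equation}\label{osborn}
\tr(\nu_1\nu_2'-\nu_2\nu_1')=w\big(\partial_z\partial_{\bar z}W+\partial_s^2(sW)\big).
\end{equation}
The function $W$ is $O((1+|z|^2+s)^{-2})$, with the corresponding decay of its derivatives. Hence
\[
\langle b_1(e),b_0(e')\rangle=-\frac12\int_\C\int_0^\infty\big(\partial_z\partial_{\bar z}W+\partial_s^2(sW)\big)\,\dd s\,\dd^2z=\frac12\int_\C W|_{s=0}\,\dd^2z .
\]

The integrand of \eqref{omega} is unchanged if $h,h'$ are replaced by $q,q'$. For $(e_T,e_S)$ we have $q=a^\dagger$ and $q'=Q+za^\dagger$, so the integrand is
\[
\tr(Q^{-1}-aQ^{-1}a^\dagger Q^{-1})=-\partial_z\tr(aQ^{-1}).
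\]
Since $\tr(aQ^{-1})\sim-n/\bar z$ at infinity, $\omega(e_T,e_S)=\pi n$. By \eqref{Theta}, $G(\Theta,\Theta)=\pi n$. The representative of $\Theta$ maps to zero in $T^\C M_n$, so it equals $\pm Y_0$. Projecting orthogonally to $Y_0$ gives \eqref{gG}.
\end{proof}

Together, \eqref{solution}, \eqref{basis}, \eqref{T} and \eqref{omega} give the metric for every charge. The frame is polynomial in the data, and the components are integrals of explicit rational functions.

\subsection{The signature}

Let $S$ be the shift matrix, with $S\mathsf e_i=\mathsf e_{i+1}$ and $S\mathsf e_n=0$. The axially symmetric monopole has $\beta=S$, $I=\mathsf e_1$ and $J=\mathsf e_n^T$, so that
\[
Q=1+|z|^2-zS^\dagger-\bar zS,\qquad \tau=1+|z|^2+\dots+|z|^{2n}.
\]
Its spectral curve is invariant under the inversion. The spectral curve determines the monopole \cite{At}, so this monopole lies in $M_n^I$. A basis of $E$ is given, for $0\leq m<n$, by
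\[
e_m^-=(S^{\dagger m},0,0),\qquad e_m^+=(S^{m+1},S^mI,JS^m).
\]
These have $h=S^{\dagger(m+1)}$ and $h=S^m$ respectively. Both vanish for $m=n$. For $1\leq m\leq n$ define
\begin{equation}\label{xi}
\xi_m=T_1e_{m-1}^+-T_0e_m^+=(0,0,JS^m;\,-J^\dagger JS^{m-1},0,0),
\end{equation}
and let $V_m=\xi_m+\bar\xi_m$ and $V_m'=i(\xi_m-\bar\xi_m)$. These are real tangent vectors.

\begin{theorem}\label{thm3}
Put $N=n+1$ and $\gamma(x)=1-\pi x\cot\pi x$. The vectors $V_m,V_m'$ are mutually orthogonal, and
\begin{equation}\label{axial}
g(V_m,V_m)=g(V_m',V_m')=\frac{2\pi}{N}\sum_{i,j=0}^{n-m}\left[\gamma\Big(\frac mN\Big)-\gamma\Big(\frac{i-j}N\Big)\right].
\end{equation}
They are tangent to $M_n^I$ when $m$ is even. Consequently:
\begin{enumerate}
\item for every $n\geq3$ there are real tangent vectors to $M_n$ whose squared length is real and negative;
\item for every $n\geq6$ the real metric on $M_n^I$ is indefinite at the axially symmetric monopole, and has at least $\max(2,2\lfloor n/7\rfloor)$ negative directions there.
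\end{enumerate}
\end{theorem}

\begin{proof}
Adding \eqref{trivial} with $\zeta=S^{\dagger m}$ to $T_1e_m^--T_0e_{m-1}^-$ gives
\[
(-S^{\dagger(m-1)}J^\dagger J,0,0;\,0,0,S^{\dagger m}J^\dagger).
\]
This is the complex conjugate of \eqref{xi}. So $\bar\xi_m=T_1e_m^--T_0e_{m-1}^-$.

Rotating $z$ conjugates $Q$ by a diagonal matrix which multiplies $S$ by a phase. The angular integral in \eqref{omega} therefore kills every pairing between basis vectors except that of $e_m^-$ with $e_m^+$. This gives the orthogonality, and also $G(\xi_m,\Theta)=0$.

Put $t_m=\tr(S^{\dagger m}Q^{-1}S^mQ^{-1})$. Then $\omega(e_m^-,e_m^+)=\int(t_m-t_{m+1})\,\dd^2z$, and Theorem \ref{thm2} gives
\begin{equation}\label{second}
g(V_m,V_m)=g(V_m',V_m')=2G(\xi_m,\bar\xi_m)=\int_\C(t_{m-1}-2t_m+t_{m+1})\,\dd^2z .
\end{equation}
Appendix \ref{integral} shows that this equals \eqref{axial}.

Next we find the action of the inversion. The monopole determines $\tau$ up to a constant factor, and the inversion replaces $\tau(z)$ by $|z|^{2n}\tau(-1/\bar z)$. Along $\xi_m$ we have $\delta Q=zJ^\dagger JS^{m-1}$, so
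\[
\delta\tau=z\,\tau\,(Q^{-1})_{n-m+1,\,n}=z^m\big(1+|z|^2+\dots+|z|^{2(n-m)}\big).
\]
The inversion multiplies this polynomial by $(-1)^m$.

The inversion also commutes with rotations about the axis. It therefore preserves the weight space containing $\xi_m$, which is spanned by $\xi_m$ and $T_0e_m^+$. The map to $\delta\tau$ is injective on this space. Indeed, along $\xi_m$ the polynomial $\delta\tau$ has degree $n$ in $z$. Along $T_0e_m^+$, for $m<n$, it has lower degree because $\beta^\dagger$ is fixed, and it is nonzero because it equals $(n-m)z^m$ at $\bar z=0$. Hence the inversion acts on $\xi_m$ by $(-1)^m$.

Finally we determine the sign of \eqref{axial}. For $|x|<1$,
\[
\gamma(x)=2\sum_{k\geq1}\sum_{l\geq1}(x/l)^{2k}
\]
is an increasing and strictly convex function of $x^2$. The mean of $(i-j)^2$ in \eqref{axial} is $((N-m)^2-1)/6$. By Jensen's inequality, \eqref{axial} is negative whenever
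\[
(n+1-m)^2\geq6m^2+1 .
\]
This holds for $m=1$ when $n\geq3$, for $m=2$ when $n\geq6$, and for all $m\leq2n/7$. On the other hand \eqref{axial} is positive when $m>n-m$. For $n\geq 6$ this includes the largest even $m\leq n$.
\end{proof}

A complex metric that is allowable in the sense of \cite{KS} is diagonal in a real basis, with entries whose arguments have absolute values summing to less than $\pi$. Such a metric takes no negative real values on real vectors. So for $n\geq3$ the $L^2$ metric is not allowable.

The case $n=2$ provides a check. Comparing spectral curves shows that the separation vector $X_0$ of \cite{FH2}, at the axially symmetric point $x_0=\sqrt3$, is $\frac{\sqrt3}2V_2$ up to a rotation. Then \eqref{axial} gives
\[
g(X_0,X_0)=\frac\pi2+\frac{\pi^2}{3\sqrt3}.
\]
This is the limit as $x_0\to\sqrt3$ of the expression in elliptic integrals obtained in \cite{FH2}.

\section{Asymptotics}\label{asymptotics}

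\subsection{Widely separated clusters}

Divide $\{1,\dots,n\}$ into clusters of sizes $n_1,\dots,n_r$. Fix $\zeta_1,\dots,\zeta_r\in\C$ with distinct real parts. For $i$ in the $k$-th cluster put
\begin{equation}\label{scaling}
z_i=\zeta_k+\varepsilon z_i',\qquad \lambda_i=\varepsilon\lambda_i' .
\end{equation}
The parameters $(z_i',\lambda_i',\chi_i)$ of this cluster describe a point of $\M_{n_k}$, at which we have the form $G_k$ of Theorem \ref{thm2}. As $\varepsilon\to0$ the clusters keep their shapes and approach the boundary points $\zeta_k$. Their mutual distances are $2\log(1/\varepsilon)+O(1)$.

\begin{theorem}\label{thm4}
In the coordinates $(z_i',\lambda_i',\chi_i)$, uniformly on compact subsets of the charts of Theorem \ref{thm1} for the clusters,
\[
G=G_1+\dots+G_r+O(\varepsilon).
\]
\end{theorem}

\begin{proof}
Let $E_k$ and $\omega_k$ be the space and the pairing of the $k$-th cluster. Put $T^{(k)}=(T_1-\zeta_kT_0)/\varepsilon$. In Appendix \ref{estimates} we lift each $e\in E_k$ to an element $\tilde e\in E$ with the following two properties.
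\begin{itemize}
\item[(a)] The coordinate components of $T_0\tilde e$ and $T^{(k)}\tilde e$ are those of the vectors $T_0e$ and $T_1e$ of the $k$-th cluster, up to $O(\varepsilon)$.
\item[(b)] For $e\in E_k$ and $e'\in E_l$ we have $\omega(\tilde e,\tilde e')=\varepsilon\,\delta_{kl}\,\omega_k(e,e')+O(\varepsilon^3)$.
\end{itemize}
By Theorem \ref{thm2} and (b), $G(T_0\tilde e,T_0\tilde e')=0$ and
\begin{align*}
G(T^{(k)}\tilde e,T_0\tilde e')&=\frac{\omega(\tilde e,\tilde e')}{2\varepsilon}=\tfrac12\delta_{kl}\,\omega_k(e,e')+O(\varepsilon^2),\\
G(T^{(k)}\tilde e,T^{(l)}\tilde e')&=\frac{(\zeta_k-\zeta_l)\,\omega(\tilde e,\tilde e')}{2\varepsilon^2}=O(\varepsilon).
\end{align*}
Up to $O(\varepsilon)$ these are the components of $\sum_kG_k$ in the frame $T_0e,T_1e$. The result now follows from (a).
\end{proof}

\subsection{Comparison with $(H^3)^n$}

For $n=1$ take $\beta=0$ and $I=J=\lambda$. Then \eqref{T} gives
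\[
T_0e_T=\partial_z,\qquad T_1e_S=-\lambda^2\partial_{\bar z},\qquad
T_1e_T=\tfrac\lambda2\partial_\lambda,\qquad T_0e_S=\tfrac\lambda2\partial_\lambda-i\partial_\chi .
\]
Since $\omega(e_T,e_S)=\pi$,
\[
G=\pi\,\frac{|\dd z|^2+\dd\lambda^2}{\lambda^2}+\pi\Big(\dd\chi+i\frac{\dd\lambda}\lambda\Big)^2 .
\]
The same formula holds at every point, because translation by $c$ only replaces $T_1$ by $T_1+cT_0$.

Now apply Theorem \ref{thm4} with all $n_k=1$, and use \eqref{gG} with $\Theta=\sum_i\partial_{\chi_i}$. The metric for $n$ separated monopoles is
\begin{equation}\label{GMeq}
g=\pi\sum_{i=1}^n\frac{|\dd z_i|^2+\dd\lambda_i^2}{\lambda_i^2}
+\frac\pi n\sum_{i<j}\Big(\dd\chi_i-\dd\chi_j+i\,\dd\log\frac{\lambda_i}{\lambda_j}\Big)^2+O(\varepsilon).
\end{equation}
So the parameters $(z_i,\lambda_i)$ of Theorem \ref{thm1} become the positions of the monopoles, and the $\chi_i$ become their phases. The metric is a Kaluza--Klein metric on a torus bundle over an open subset of $(H^3)^n$.

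In this region $g$ is nondegenerate, and for every $n\geq2$ it is not real. The imaginary part of the gauge field is already visible in the form $G$ of a single monopole, whose phase enters only through $\chi+i\log\lambda$. It cancels in $g$ when $n=1$, but survives in the relative phases.

For $n=2$, a rotation about the geodesic through the two monopoles changes $\chi_1-\chi_2$ by twice its angle. A translation along that geodesic changes $\log(\lambda_1/\lambda_2)$ by twice its length. Up to the choice of sign in \eqref{gauge}, the second term of \eqref{GMeq} is then the term $2\pi(\sigma_3+i\tau_3)^2$ found in \cite{FH2}.

\section{Conclusions}\label{conclusions}

At mass $\frac12$ the Bogomolny equation on $H^3$ can be solved in closed form for every charge. The general solution is the 't Hooft solution with one phase added for each monopole. Its $L^2$ metric reduces to integrals of rational functions over the plane. The metric is complex for every $n\geq2$, and its positivity on inversion symmetric 2-monopoles is a feature of low charge.

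Several questions about the metric remain. Theorem \ref{thm3} does not rule out that $M_n^I$ is Riemannian for $n=3,4,5$. Nor does it decide whether the skew form \eqref{omega}, and with it $g$, is nondegenerate everywhere. Both questions now concern explicit integrals, and could be studied numerically.

Theorem \ref{thm4} is a leading order result, and is not uniform for clusters nested inside other clusters. It would be useful to have the corrections to \eqref{GMeq}, and a description of all the ends of the moduli space along the lines of \cite{Bi}.

Our method uses the fact that the discrete Nahm equation has a single site when $p=\frac12$. For general mass, elliptic functions appear already in charge 2 \cite{NR}. We do not know whether there is a second mass at which all charges can be solved explicitly.

\appendix

\section{Traces involving the projector}\label{traces}

Throughout, $s=\rho^2$. We have
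\[
\partial_zf=fa^\dagger f,\qquad \partial_{\bar z}f=faf,\qquad \partial_sf=-f^2 .
\]

\paragraph{The Higgs field.} From \eqref{Delta},
\[
\Delta^\dagger(2\Lambda)\Delta=\begin{pmatrix}f^{-1}-2s&-2\bar wa^\dagger\\-2wa&2s-f^{-1}\end{pmatrix}.
\]
Since $P$ has corank $2n$ in $\C^{2n+2}$,
\begin{align*}
8|\Phi|^2=\tr(2\Lambda P)^2&=(2n+2)-4n+2\tr(1-2sf)^2+8s\tr(fa^\dagger fa)\\
&=2-8s\tr(f-sf^2-fa^\dagger fa).
\end{align*}
The hyperbolic Laplacian is $4s\,\partial_z\partial_{\bar z}+4s^2\partial_s^2$. Applied to $\log\det f^{-1}$ it gives $4s\tr(f-fa^\dagger fa-sf^2)$. This proves \eqref{higgs}.

\paragraph{The identity \eqref{osborn}.} From \eqref{DR} and $\tilde RR'=0$ we obtain
\begin{align*}
\pi_1PR&=u-afq-sfu, & \pi_2PR&=w(a^\dagger fu-fq),\\
\tilde RP\iota_2&=u-qfa-suf, & \tilde RP\iota_1&=w(qf-ufa^\dagger),\\
\tilde RPR'&=w(qfu'-ufq'), & \pi_1P\iota_1+\pi_2P\iota_2&=2-2sf-afa^\dagger-a^\dagger fa .
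\end{align*}
The first two lines give $\tr\nu_1=\tr\nu_2=0$.

Write $\as{F}$ for the trace of $F$ minus the same trace with $e$ and $e'$ exchanged. The left side of \eqref{osborn} is $\as{\nu_1\nu_2'}$, which expands to
\[
-\as{f(\pi_1PR')f(\pi_2PR)}+\as{f(\tilde RP\iota_1)f(\tilde R'P\iota_2)}
+\as{f(\pi_1P\iota_1+\pi_2P\iota_2)f(\tilde RPR')}.
\]
In the sum of the first two brackets, the terms containing both $u,u'$ or both $q,q'$ are symmetric in $e,e'$ and drop out. What remains of these two brackets is
\[
w\as{\,ufafq'fa^\dagger f+ufa^\dagger fq'faf+2s\,uf^2q'f^2-uf^2q'f-ufq'f^2\,}.
\]
The third bracket equals $-w\as{uZq'f+ufq'Z}$, where
\[
Z=2f^2-2sf^3-fafa^\dagger f-fa^\dagger faf .
\]
Let $\mathcal L=\partial_z\partial_{\bar z}+s\partial_s^2+2\partial_s$. Then $\mathcal Lf=-Z-f^2$, so the total is
\[
w\as{\,u(\mathcal Lf)q'f+ufq'(\mathcal Lf)+u(\partial_{\bar z}f)q'(\partial_zf)+u(\partial_zf)q'(\partial_{\bar z}f)+2s\,u(\partial_sf)q'(\partial_sf)\,}.
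\]
Replacing $q'$ by the constant matrix $h'$ changes the trace by an expression symmetric in $u,u'$, which does not contribute. By the Leibniz rule the result is $w\,\mathcal LW$, and this is \eqref{osborn}.

\section{The integral at the axially symmetric monopole}\label{integral}

The functions $t_m$ depend only on $|z|$, so we take $z=e^\sigma$. Then $Q=e^\sigma(2\cosh\sigma-S-S^\dagger)$. Its inverse is $e^{-\sigma}F$, where $F$ is the symmetric matrix with
\[
F_{ij}=\frac{\sinh(i\sigma)\sinh((N-j)\sigma)}{\sinh\sigma\,\sinh(N\sigma)},\qquad i\leq j .
\]
Extend $F$ by zero to $\mathbb Z^2$, and note that the formula remains valid when an index equals $0$ or $N$. We have
\[
t_m=e^{-2\sigma}\sum_{i,j}F_{i+m,j+m}F_{ij}.
\]
Put $H_{ij}=F_{i+1,j+1}-F_{ij}$. The addition formulae give
\[
H_{ij}=\frac{\sinh((n-i-j)\sigma)}{\sinh(N\sigma)}\qquad(0\leq i,j\leq n),
\]
and $H_{ij}=0$ otherwise. Therefore, writing $k=n-m-i-j$,
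\[
e^{2\sigma}(t_{m-1}-2t_m+t_{m+1})=-\sum_{i,j}H_{i+m,j+m}H_{ij}
=\sum_{i,j=0}^{n-m}\frac{\sinh^2(m\sigma)-\sinh^2(k\sigma)}{\sinh^2(N\sigma)} .
\]
After the angular integration, $\dd^2z$ becomes $2\pi e^{2\sigma}\dd\sigma$. We use the standard integral
\[
\int_{-\infty}^\infty\frac{\sinh^2(k\sigma)}{\sinh^2(N\sigma)}\,\dd\sigma=\frac1N\,\gamma\Big(\frac kN\Big),\qquad|k|<N .
\]
Substituting in \eqref{second} and replacing $i$ by $n-m-i$ gives \eqref{axial}.

\section{Estimates for separated clusters}\label{estimates}

Let $(\beta_k,I_k,J_k)$ be the data of the $k$-th cluster in the primed variables. We decompose matrices into blocks according to the clusters. By \eqref{solution} and \eqref{scaling}, the diagonal blocks of $\beta$ are exactly $\zeta_k+\varepsilon\beta_k$, and its off-diagonal blocks are $O(\varepsilon^2)$. The blocks of $I$ and $J$ are $\varepsilon I_k$ and $\varepsilon J_k$. All estimates below are uniform on compact sets of the primed variables.

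\paragraph{The lift.} Write the $l$-th diagonal part of a triple $(u,\dot I,\dot J)$ as $\varepsilon e_l$, and the off-diagonal blocks of $u$ as $\varepsilon^2u_{lm}$. After division by $\varepsilon^2$, the off-diagonal blocks of \eqref{E} read
\[
(\bar\zeta_m-\bar\zeta_l)\,u_{lm}=O(\varepsilon)\max|u_{l'm'}|+O(1)\max|e_{l'}| .
\]
They determine the $u_{lm}$ as bounded linear functions of the $e_l$. The diagonal blocks are the equations \eqref{E} of the individual clusters, with errors $O(\varepsilon^2)\max|u_{lm}|$. The equations of each cluster are independent. So for $e\in E_k$ there is a solution $\tilde e$, linear in $e$, with
\begin{equation}\label{lift}
e_l=\delta_{kl}\,e+O(\varepsilon^2),\qquad u_{lm}=O(1).
\end{equation}

\paragraph{Proof of (a).} By \eqref{T},
\[
T^{(k)}\tilde e=\varepsilon^{-1}\big((\beta-\zeta_k)u,\ (\beta-\zeta_k)\dot I,\ \dot J(\beta-\zeta_k)+Ju;\ -J^\dagger\dot J,\ I^\dagger u,\ 0\big).
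\]
Inserting \eqref{lift}, the $k$-th diagonal part of this variation is $\varepsilon T_1e+O(\varepsilon^2)$. The other diagonal parts are $O(\varepsilon^2)$, and the off-diagonal blocks of $\delta\beta$ and $\delta\beta^\dagger$ are $O(\varepsilon)$. The same holds for $T_0\tilde e$, with $T_0e$ in place of $T_1e$.

To read off coordinate components, add \eqref{trivial} with the matrix whose off-diagonal entries are $\delta X_{ij}/(x_i-x_j)$. This makes $\delta X$ diagonal. By \eqref{inverse}, the components are then given by $\delta X_{ii}$, $\delta Y_{ii}$, $\delta(I_iJ_i)$ and $\delta(\bar I_i\bar J_i)$.

The entries of that matrix with $i,j$ in the same cluster reproduce the corresponding calculation for the cluster. The entries with $i,j$ in different clusters are $O(\varepsilon)$. They change $\delta Y_{ii}$ by $O(\varepsilon^3)$, and the variations of $I_i$, $J_i$ and their conjugates by $O(\varepsilon^2)$. Dividing by $\varepsilon$ to pass to the primed variables proves (a).

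\paragraph{Proof of (b).} Put $d_k=\varepsilon^2+|z-\zeta_k|^2$ and $d=\min_kd_k$. Let $D$ be the block scalar matrix with entries $d_k$. The blocks of $Q$ satisfy
\[
Q_{kk}=\varepsilon^2Q_k\big((z-\zeta_k)/\varepsilon\big)+O(\varepsilon^4)\geq c\,d_k,\qquad Q_{kl}=O\big(\varepsilon^2(1+|z|)\big)\quad(k\neq l),
\]
where $Q_k$ belongs to the $k$-th cluster and $c>0$. For $k\neq l$, at least one of $d_k,d_l$ is comparable to $1+|z|^2$. So the off-diagonal blocks of $D^{-1/2}QD^{-1/2}$ are $O(\varepsilon^2d^{-1/2})$, which is $O(\varepsilon)$, and we can invert by a Neumann series.

Use $q,q'$ in place of $h,h'$ in \eqref{omega}, and write the integrand in terms of
\[
\hat f=D^{1/2}Q^{-1}D^{1/2},\qquad \hat u=D^{-1/2}uD^{-1/2},\qquad \hat q=D^{-1/2}qD^{-1/2}.
\]
On a fixed large disc, \eqref{lift} and the Neumann series give the following bounds.
\begin{itemize}
\item The off-diagonal blocks of $\hat f$, $\hat u$ and $\hat q$ are $O(\varepsilon^2d^{-1/2})$.
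\item Their diagonal blocks are $O(1)$, $O(\varepsilon d^{-1})$ and $O(\varepsilon d^{-1/2})$ respectively.
\item Each diagonal block differs from its value for decoupled clusters by $O(\varepsilon^2)$ times that bound.
\end{itemize}
The decoupled values give an integrand whose integral over $\C$ is $\varepsilon\,\delta_{kl}\,\omega_k(e,e')$, by scaling. The corrections to the terms with only diagonal blocks are $O(\varepsilon^4d^{-3/2})$. Every other term in the trace contains at least two off-diagonal blocks, and so is $O(\varepsilon^4d^{-1}+\varepsilon^5d^{-2})$. Each of these errors has integral $O(\varepsilon^3)$ over the disc.

Outside the disc we use $h,h'$. The diagonal blocks of $u$ and $h$ are $O(\varepsilon)$, and differ from their decoupled values by $O(\varepsilon^3)$. Their off-diagonal blocks are $O(\varepsilon^2)$. The matrix $Q^{-1}$ is $O(|z|^{-2})$, and differs from its decoupled value by $O(\varepsilon^2|z|^{-2})$. The error in the integrand is therefore $O(\varepsilon^4|z|^{-4})$. This proves (b).

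\end{document}
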